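\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RRR{{\mathbf R}}
\def\CCC{{\mathbf C}}
\def\GG{{\mathbf G}}
\def\HH{{\mathbf H}}
\def\TT{{\mathbf T}}
\def\UU{{\mathbf U}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\La{\Lambda}
\def\cc{{\mathfrak c}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\vskip.2cm $\bullet$ {\it #1 step.}}

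\begin{document}

\title{The Bohr compactification of a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Bohr compactification $\Bohr(\Ga)$ of an arbitrary finitely generated group $\Ga$ as an explicit twisted semi-direct product of its connected component with the profinite completion $\Prof(\Ga)$. We give necessary and sufficient conditions for this product to be semi-direct, or direct. The description extends results of Bekka on nilpotent and arithmetic groups. We evaluate it completely for free groups and closed orientable surface groups; the case of $F_2$ had been left open. All large groups, among them all arithmetic lattices of simplest type in $SO(m,1)$, have the same connected component $\Bohr(\Ga)_0$. The twist cannot be avoided: the extension does not split for certain arithmetic groups of higher rank, and there is a right-angled Artin group such that it splits for no subgroup of finite index.
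\end{abstract}
\subjclass[2020]{22C05; 22D10; 22E40; 20E18}
\maketitle

\section{Introduction}
Let $\Ga$ be a discrete group. Among the homomorphisms with dense image from $\Ga$ to compact groups, there is one through which all the others factor: the \textbf{Bohr compactification} $\beta:\Ga\to\Bohr(\Ga)$. Allowing only totally disconnected targets, one gets the \textbf{profinite completion} $\alpha:\Ga\to\Prof(\Ga)$. The two are related by the exact sequence
\begin{equation}\label{Seq}
1\longrightarrow\Bohr(\Ga)_0\longrightarrow\Bohr(\Ga)\longrightarrow\Prof(\Ga)\longrightarrow 1,
\end{equation}
where the index $0$ denotes the connected component of the identity (see \cite[Proposition 7]{Bekka1}).

Bekka \cite{Bekka1} proved that $\Bohr(\Ga)\cong\Bohr(\Ga^{\rm Ab})_0\times\Prof(\Ga)$ when $\Ga$ is finitely generated and nilpotent. He reduced the study of arithmetic groups, up to commensurability, to the case of simple algebraic groups. For a simply connected simple group to which superrigidity applies, he showed that $\Bohr(\Ga)$ is the direct product of $\Prof(\Ga)$ and a compact Lie group; this last result was also obtained by Larsen and Lubotzky \cite[Proposition 2.3]{LL}. General semi-direct products are treated in \cite{Bekka2}. Lattices in $SO(m,1)$ and $SU(m,1)$ are not covered by these results, and it is pointed out in \cite{Bekka1} that no simple description of $\Bohr(F_2)$ is known.

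We will describe the extension \eqref{Seq} for \emph{every} finitely generated group $\Ga$. The answer involves two invariants. A \textbf{virtual homomorphism} from $\Ga$ to a group $L$ is a homomorphism $\Delta\to L$ defined on a subgroup $\Delta$ of finite index. Two of them \textbf{agree virtually} if they coincide on a subgroup of finite index.

The first invariant is the $\QQ$-vector space
$$V(\Ga)=\varinjlim_{[\Ga:\Delta]<\infty}\Hom(\Delta,\QQ).$$
Its dimension is the virtual first Betti number $vb_1(\Ga)\le\aleph_0$. The group $\Ga$ acts on $V(\Ga)$ by conjugation with finite orbits, so $\Prof(\Ga)$ acts on it as well. Let $\cc$ be the cardinality of the continuum, and let $\Sigma$ be the solenoid dual to the discrete group $\QQ$. We set
$$A(\Ga)=\big(\widehat{V(\Ga)}\big)^{\cc},$$
a power of the dual group of $V(\Ga)$. It is trivial if $vb_1(\Ga)=0$ and is isomorphic to $\Sigma^\cc$ otherwise.

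Let $\cS$ be a set of representatives for the isomorphism classes of simply connected compact Lie groups with simple Lie algebra. The second invariant is the set $X(\Ga)$ of classes of virtual homomorphisms $\rho$ with dense image from $\Ga$ to a group $S\in\cS$. Here $\rho$ and $\rho'$ are in the same class if $\rho'$ agrees virtually with $a\circ\rho$ for some $a\in\Aut(S)$. Again $\Ga$ acts by conjugation with finite orbits. For $x\in X(\Ga)$, denote by $S_x\in\cS$ the target and by $\Ga_x$ the stabilizer of $x$, and choose a representative $\rho$. For $\ga\in\Ga_x$, there is a unique $\rho_x(\ga)\in\Aut(S_x)$ such that
$$\rho(\ga\delta\ga^{-1})=\rho_x(\ga)(\rho(\delta))$$
for all $\delta$ in some subgroup of finite index. This defines a homomorphism
$$\rho_x:\Ga_x\to\Aut(S_x),$$
which is determined by $x$ up to conjugation.

For every $S\in\cS$, we fix a pinning and identify $\Out(S)$ with its stabilizer, so that $\Aut(S)=\Inn(S)\rtimes\Out(S)$. A homomorphism $\tau:\La\to\Aut(S)$ can be written as $\tau(\ga)=\Ad(t(\ga))\psi(\ga)$, with $t(\ga)\in S$ and a homomorphism $\psi:\La\to\Out(S)$. The equation
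\begin{equation}\label{Type}
t(\ga\ga')=t(\ga)\cdot\psi(\ga)(t(\ga'))\cdot c(\ga,\ga')
\end{equation}
defines a $2$-cocycle $c$ with values in the center $Z(S)$, on which $\La$ acts through $\psi$. Its class $o\in H^2(\La,Z(S))$ is the obstruction to lifting $\tau$ to $S\rtimes\Out(S)$. We call $(\psi,o)$ the \textbf{type} of $\tau$.

We need two constructions involving a profinite group $P$ and a compact group $K$. For an open subgroup $H$ of $P$ and a continuous homomorphism $\tau:H\to\Aut(K)$, set
$$\Coind_H^P(K,\tau)=\{f:P\to K\mid f(hp)=\tau(h)(f(p))\text{ for all }h\in H,\,p\in P\}.$$
This is a product of $[P:H]$ copies of $K$, on which $P$ acts by right translations. Next, assume that $P$ acts continuously on $K$, and let $c:P\times P\to Z(K)$ be a continuous normalized $2$-cocycle. The \textbf{twisted semi-direct product} $K\rtimes_cP$ is the space $K\times P$ with multiplication
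$$(k,p)(k',p')=(k\,p(k')\,c(p,p'),\,pp').$$
Up to isomorphism, it depends only on the class of $c$.

\begin{theorem}\label{Theo-Main}
Let $\Ga$ be a finitely generated group and $P=\Prof(\Ga)$. Let $R$ be a set of representatives for the $\Ga$-orbits in $X(\Ga)$. For $x\in R$, let $P_x$ be the closure of $\alpha(\Ga_x)$ in $P$ and let $(\psi_x,o_x)$ be the type of $\rho_x$.
\begin{itemize}
\item[(i)] We have
$$\Bohr(\Ga)_0\cong A(\Ga)\times\prod_{x\in X(\Ga)}S_x.$$
\item[(ii)] Every $o_x$ is the inflation of a unique class $c_x\in H^2(P_x,Z(S_x))$, and
$$\Bohr(\Ga)\cong\Big(A(\Ga)\times\prod_{x\in R}\Coind_{P_x}^P(S_x,\psi_x)\Big)\rtimes_cP,$$
where $c$ takes its values in the center of the second factor and corresponds to $(c_x)_{x\in R}$ under Shapiro's isomorphism.
\item[(iii)] The sequence \eqref{Seq} splits if and only if, for every $x\in R$, there is a homomorphism $\tau_x:\Ga_x\to\Aut(S_x)$ with finite image and of the same type as $\rho_x$. In this case,
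$$\Bohr(\Ga)\cong\Big(A(\Ga)\times\prod_{x\in R}\Coind_{P_x}^P(S_x,\tau_x)\Big)\rtimes P.$$
\item[(iv)] We have $\Bohr(\Ga)\cong\Bohr(\Ga)_0\times P$ if and only if $vb_1(\Ga)=b_1(\Ga)$ and every $x\in X(\Ga)$ has a representative defined on the whole of $\Ga$.
\end{itemize}
\end{theorem}

Here $\psi_x$ and $\tau_x$ have been extended by continuity to $P_x=\Prof(\Ga_x)$. Item (i) is the compact counterpart of a theorem of Bass, Lubotzky, Magid and Mozes \cite[Theorem 1]{BLMM}, according to which the connected component of the proalgebraic completion of $\Ga$ is simply connected. The idea behind (i), which is to lift representations by means of Malcev's theorem, comes from that setting.

A first consequence is the exact range of validity of Bekka's formula for nilpotent groups, together with a substitute for all finitely generated solvable or amenable groups.

\begin{corollary}\label{Cor-Solv}
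Let $\Ga$ be a finitely generated group.
\begin{itemize}
\item[(i)] If $\Ga$ has no non abelian free subgroup, then $X(\Ga)=\emptyset$ and $\Bohr(\Ga)\cong A(\Ga)\rtimes\Prof(\Ga)$.
\item[(ii)] We have $\Bohr(\Ga)\cong\Bohr(\Ga^{\rm Ab})_0\times\Prof(\Ga)$ if and only if $X(\Ga)=\emptyset$ and $vb_1(\Ga)=b_1(\Ga)$.
\end{itemize}
\end{corollary}

We turn to the torsion-free lattices in $SL_2(\RRR)$. For these groups all the data in Theorem~\ref{Theo-Main} can be computed, and the result is expressed in terms of $\Prof(\Ga)$ alone.

\begin{theorem}\label{Theo-Free}
Let $\Ga$ be a free group of finite rank $\geq2$ or the fundamental group of a closed orientable surface of genus $\geq 2$. Set $P=\Prof(\Ga)$. Then
$$\Bohr(\Ga)\cong\Big(\prod_H\Coind_H^P(\Sigma,1)^\cc\times\prod_{(H,S,\tau)}\Coind_H^P(S,\tau)^\cc\Big)\rtimes P,$$
where $H$ runs over the open subgroups of $P$, $S$ over $\cS$, and $\tau$ over the continuous homomorphisms $H\to\Aut(S)$. When $\Ga$ is free, the same formula holds with $\tau$ restricted to the homomorphisms $H\to\Out(S)$.
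\end{theorem}

The group $\Bohr(F_n)$ is a free compact group. Such groups, and in particular the splitting of their connected component, have been studied by Hofmann and Morris (see \cite[Chapter 11]{HM}). The point of Theorem~\ref{Theo-Free} is the complete list of the factors, with their multiplicities and the action of $P$.

Recall that a group is \textbf{large} if one of its subgroups of finite index maps onto $F_2$. Set
$$\Omega=\Sigma^\cc\times\prod_{S\in\cS}S^\cc.$$

\begin{corollary}\label{Cor-Large}
For every finitely generated group $\Ga$, the group $\Bohr(\Ga)_0$ is isomorphic to a direct factor of $\Omega$. If $\Ga$ is large, then $\Bohr(\Ga)_0\cong\Omega$.
\end{corollary}

Now let $\GG$ be any linear algebraic group over $\QQ$. Let $\UU\rtimes\HH$ be a Levi decomposition of its identity component, $\mathfrak u$ the Lie algebra of $\UU$ over $\QQ$, and $\TT$ the radical of $\HH$. Let $\GG_1,\dots,\GG_r$ be the simply connected covers of those almost $\QQ$-simple factors of $[\HH,\HH]$ which have non compact groups of real points. We call $\GG_i$ \textbf{hyperbolic} if $\GG_i(\RRR)$ is locally isomorphic to the product of a compact group with some $SO(m,1)$ or $SU(m,1)$. We number the factors so that the hyperbolic ones are $\GG_1,\dots,\GG_s$. Let $K_\GG$ be the product of the compact simple factors of the groups $\GG_i(\RRR)$ for $i>s$. Finally, let $d=d_1+\operatorname{rank}\TT(\ZZ)$, where $d_1$ is the dimension of the space of linear forms on $\mathfrak u/[\mathfrak u,\mathfrak u]$ with finite $\HH(\ZZ)$-orbit.

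\begin{theorem}\label{Theo-Arith}
Let $\Ga$ be an arithmetic subgroup of $\GG(\QQ)$. There are a subgroup $\Ga'$ of finite index in $\Ga$, torsion-free arithmetic subgroups $\Ga_i\subset\GG_i(\QQ)$, and an epimorphism from $\Ga'$ to $\Ga_{\rm h}=\Ga_1\times\dots\times\Ga_s$ such that
$$\Bohr(\Ga')\cong\Bohr(\ZZ^d)_0\times K_\GG\times\big(\Bohr(\Ga_{\rm h})\times_{\Prof(\Ga_{\rm h})}\Prof(\Ga')\big),$$
where the last factor is a fibre product. In particular,
$$\Bohr(\Ga)_0\cong\Bohr(\ZZ^d)_0\times K_\GG\times\prod_{i=1}^s\Bohr(\Ga_i)_0.$$
\end{theorem}

\begin{corollary}\label{Cor-Arith}
Keep the notation of Theorem~\ref{Theo-Arith}.
\begin{itemize}
\item[(i)] If $s=0$, then $\Bohr(\Ga')\cong\Bohr(\ZZ^d)_0\times K_\GG\times\Prof(\Ga')$.
\item[(ii)] If all hyperbolic factors are of type $SO(2,1)$, then every $\Bohr(\Ga_i)$ with $i\leq s$ is given by Theorem~\ref{Theo-Free}, and \eqref{Seq} splits for $\Ga'$.
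\item[(iii)] Assume that some hyperbolic factor is of type $SO(m,1)$, and that either $m\leq3$ or this factor is defined by a quadratic form over a totally real field (which is automatic if $m$ is even or the factor is $\QQ$-isotropic). Then $\Bohr(\Ga)_0\cong\Omega$.
\end{itemize}
\end{corollary}

One would like to evaluate $\Bohr(\Ga)_0$ for all arithmetic groups, and we fall short of this in one situation. Suppose that $s\geq1$ and that each hyperbolic factor is either of type $SU(m,1)$ with $m\geq2$, or of type $SO(m,1)$ with $m\geq5$ odd and not defined by a quadratic form. Theorems~\ref{Theo-Main} and~\ref{Theo-Arith} apply, but we do not compute $V(\Ga)$ and $X(\Ga)$. The next result shows that doing so would settle which cocompact arithmetic lattices in $SU(m,1)$ are large, a problem which, to our knowledge, is open.

\begin{proposition}\label{Prop-Kahler}
Let $\Ga$ be a cocompact lattice in $SU(m,1)$. Then $\Bohr(\Ga)_0\cong\Omega$ if and only if $\Ga$ is large.
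\end{proposition}

In view of the results of \cite{Bekka1} and of Theorem~\ref{Theo-Free}, one might expect \eqref{Seq} to split always, at least after passing to a subgroup of finite index. Both expectations are false; see Examples (3) and (4) in Section~\ref{S:Examples}.

Section~\ref{S:Prelim} contains preliminaries on virtual homomorphisms and on extensions of products of simple groups. Theorems~\ref{Theo-Main}, \ref{Theo-Free} and~\ref{Theo-Arith} are proved, together with their consequences, in Sections~\ref{S:Main}, \ref{S:Free} and~\ref{S:Arith} respectively. Examples are collected in Section~\ref{S:Examples}.

\section{Some preliminaries}\label{S:Prelim}
In Sections~\ref{S:Prelim} and~\ref{S:Main}, $\Ga$ is a finitely generated group, and we write $B=\Bohr(\Ga)$, $P=\Prof(\Ga)$ and $V=V(\Ga)$.

\subsection{Virtual homomorphisms to compact Lie groups}
Let $\Delta$ be a subgroup of finite index in $\Ga$. The closure of $\beta(\Delta)$ is an open subgroup of $B$, and it is a Bohr compactification of $\Delta$ (see \cite[Proposition 8]{Bekka1}). So a homomorphism $\rho:\Delta\to L$ to a compact Lie group extends to this open subgroup. We denote by
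$$\rho^0:B_0\to L$$
the restriction of this extension to $B_0$. Its image is the connected component of $\overline{\rho(\Delta)}$.

\begin{lemma}\label{Lem-Germ}
Two virtual homomorphisms $\rho_1,\rho_2$ from $\Ga$ to a compact Lie group $L$ agree virtually if and only if $\rho_1^0=\rho_2^0$.
\end{lemma}
\begin{proof}
The ``only if'' part is clear. If $\rho_1^0=\rho_2^0$, the closure of the image of $(\rho_1,\rho_2)$ is a compact Lie group whose connected component lies in the diagonal of $L\times L$. The inverse image of this component has finite index in $\Ga$.
\end{proof}

\begin{lemma}\label{Lem-Lift}
Let $p:\widetilde L\to L$ be a finite covering of connected compact Lie groups and $\rho:\Delta\to L$ a virtual homomorphism with dense image. There is a virtual homomorphism $\widetilde\rho$ to $\widetilde L$, with dense image, such that $p\circ\widetilde\rho$ agrees virtually with $\rho$.
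\end{lemma}
\begin{proof}
The group $p^{-1}(\rho(\Delta))$ is finitely generated and linear. By Malcev's theorem (see \cite[Chapter 4]{Wehrfritz}), it is residually finite, so it has a subgroup $M$ of finite index with $M\cap\ker p=\{1\}$. Set $\widetilde\rho=(p|_M)^{-1}\circ\rho$ on $\rho^{-1}(p(M))$. The closure of the image of $\widetilde\rho$ has the same dimension as $L$, and hence is $\widetilde L$.
\end{proof}

We say that $\tau:\La\to\Aut(S)$ is \textbf{full} if $\overline{\tau(\La)}$ contains $\Inn(S)$.

\begin{lemma}\label{Lem-Full}
Let $\La$ be of finite index in $\Ga$ and let $\tau:\La\to\Aut(S)$ be full. There is $x\in X(\Ga)$ with $S_x=S$ and $\La\subset\Ga_x$ such that $\rho_x|_\La=\tau$, for a suitable representative of $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem-Lift}, there is a virtual homomorphism $\rho$ to $S$ with dense image such that $\Ad\circ\rho$ is a restriction of $\tau$. Let $x$ be its class. For $\ga\in\La$, the virtual homomorphisms $\delta\mapsto\rho(\ga\delta\ga^{-1})$ and $\tau(\ga)\circ\rho$ coincide modulo the finite group $Z(S)$. They therefore agree virtually.
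\end{proof}

\subsection{Virtual characters}
The $\Ga$-module $V$ is a union of finite dimensional submodules on which $\Ga$ acts through finite quotients. It is therefore a direct sum of such modules.

\begin{lemma}\label{Lem-V}
\begin{itemize}
\item[(i)] Let $W$ be a finite dimensional $\QQ[\Ga]$-module on which $\Ga$ acts through a finite quotient. Then $\Hom_\Ga(W,V)\cong H^1(\Ga,W^*)$.
\item[(ii)] There is a $1$-cocycle $u:\Ga\to V^*$ such that, for every $v\in V$, the function $\ga\mapsto u(\ga)(v)$ agrees virtually with $v$.
\item[(iii)] The $\Ga$-module $Y=\varinjlim\Hom(\Delta,\RRR/\ZZ)$ is isomorphic to $V\otimes_\QQ(\RRR/\QQ)$. Its dual group is $A(\Ga)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\Delta$ be a normal subgroup of finite index acting trivially on $W$. Since $[\Ga:\Delta]$ is invertible in $\QQ$, restriction gives an isomorphism
$$H^1(\Ga,W^*)\cong\Hom(\Delta,W^*)^\Ga=\Hom_\Ga(W,\Hom(\Delta,\QQ)).$$
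Now pass to the limit over $\Delta$.

(ii) Write $V=\bigoplus_jW_j$ with finite dimensional submodules $W_j$. By the proof of (i), the inclusion $W_j\to V$ corresponds to a cocycle $u_j:\Ga\to W_j^*$ whose restriction to a subgroup of finite index is the evaluation map. Take $u=(u_j)_j$.

(iii) Since $\Delta^{\rm Ab}$ is finitely generated, every character of $\Delta$ lifts to $\RRR$ on a subgroup of finite index. So the natural map $V\otimes\RRR=\varinjlim\Hom(\Delta,\RRR)\to Y$ is onto. A homomorphism $\Delta\to\RRR$ takes integer values on a subgroup of finite index if and only if it takes rational values on $\Delta$. Hence the kernel is $V\otimes\QQ$. Finally, $\RRR/\QQ$ has dimension $\cc$ over $\QQ$.
\end{proof}

\subsection{Extensions of products of simple groups}
The following proposition uses pinnings in the way that is classical for disconnected compact Lie groups (see \cite{Siebenthal}).

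Let $E$ be a compact group whose connected component is a product $K=\prod_{x\in X}S_x$ of groups $S_x\in\cS$, and set $Q=E/K$. The factors $S_x$ are the minimal non trivial closed connected normal subgroups of $K$, so $E$ permutes them. The stabilizer $E_x$ of $x$ is open. Indeed, for a fixed $k\neq 1$ in $S_x$, the $x$-coordinate of $eke^{-1}$ depends continuously on $e$ and is non trivial exactly when $e\in E_x$. Set $Q_x=E_x/K$, and let $\kappa_x:E_x\to\Aut(S_x)$ be given by conjugation. Let $R$ be a set of representatives for the orbits in $X$.

\begin{proposition}\label{Prop-Ext}
There are continuous homomorphisms $\psi_x:Q_x\to\Out(S_x)$ and classes $c_x\in H^2(Q_x,Z(S_x))$, for $x\in R$, with the following properties.
\begin{itemize}
\item[(i)] As an extension of $Q$, the group $E$ is isomorphic to
$$\Big(\prod_{x\in R}\Coind_{Q_x}^Q(S_x,\psi_x)\Big)\rtimes_cQ,$$
where $c$ corresponds to $(c_x)_{x\in R}$ under Shapiro's isomorphism.
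\item[(ii)] For every group $\La$ and every homomorphism $j:\La\to E_x$, the type of $\kappa_x\circ j$ is the pull-back of $(\psi_x,c_x)$ under $\La\to E_x\to Q_x$.
\end{itemize}
\end{proposition}
\begin{proof}
Conjugation by $e\in E$ maps the factor with index $x$ to the factor with index $ex$. These two factors are copies of the same member of $\cS$, so we get an element $\kappa(e,x)\in\Aut(S_x)$, which depends continuously on $e$. Let $N$ be the closed subgroup of all $e\in E$ such that $\kappa(e,x)\in\Out(S_x)$ for every $x\in X$. Since $\Aut(S_x)=\Inn(S_x)\rtimes\Out(S_x)$, we have
$$E=KN\qquad\text{and}\qquad N\cap K=Z(K).$$
Thus $N$ is a profinite extension of $Q$ by $Z(K)$, and conjugation by $N$ defines an action of $Q$ on $K$.

Choose a continuous section $\sigma:Q\to N$ with $\sigma(1)=1$ (see \cite[Proposition 2.2.2]{RZ}), and write $\sigma(p)\sigma(q)=c(p,q)\sigma(pq)$. Then $(k,p)\mapsto k\sigma(p)$ is an isomorphism $K\rtimes_cQ\to E$. For $p\in Q_x$, set $\psi_x(p)=\kappa(\sigma(p),x)$. Sending $k\in K$ to the family of functions $p\mapsto(p(k))_x$, $x\in R$, identifies the $Q$-group $K$ with $\prod_{x\in R}\Coind_{Q_x}^Q(S_x,\psi_x)$. Continuous cohomology commutes with products of coefficients. So Shapiro's lemma (see \cite[I.2.5]{Serre}) gives
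$$H^2(Q,Z(K))\cong\prod_{x\in R}H^2(Q_x,Z(S_x)),$$
and the component $c_x$ of $c$ is represented by the $x$-coordinate of $c|_{Q_x\times Q_x}$. This proves (i).

For (ii), write $j(\ga)=k(\ga)\sigma(\bar\ga)$ with $k(\ga)\in K$ and $\bar\ga\in Q_x$. Then
$$\kappa_x(j(\ga))=\Ad(k(\ga)_x)\psi_x(\bar\ga)\quad\text{and}\quad k(\ga\ga')=k(\ga)\,\bar\ga(k(\ga'))\,c(\bar\ga,\bar\ga').$$
The $x$-coordinate of the last equation is \eqref{Type}.
\end{proof}

We will also use the fact that, for a group $\La$ and a finite $\La$-module $Z$, the inflation map
\begin{equation}\label{Inflation}
H^2(\Prof(\La),Z)\to H^2(\La,Z)
\end{equation}
is injective. Indeed, if a profinite extension of $\Prof(\La)$ by $Z$ splits over $\La$, the splitting extends to $\Prof(\La)$ by the universal property.

\section{Proof of Theorem~\ref{Theo-Main}}\label{S:Main}
Write $X=X(\Ga)$, $A=A(\Ga)=\widehat Y$ and $K=\prod_{x\in X}S_x$. For $x\in X$ with chosen representative $\rho$, set $\varphi_x=\rho^0$; this is a surjective homomorphism $B_0\to S_x$. By Lemma~\ref{Lem-Germ}, $\chi\mapsto\chi^0$ embeds $Y$ in the character group of $B_0$. By duality, we get a surjective homomorphism $\varphi_A:B_0\to A$. Set
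$$\Phi=(\varphi_A,(\varphi_x)_{x\in X}):B_0\to A\times K.$$

\step{First} We claim that $\Phi$ is injective. Let $b\in B_0$ with $b\neq1$. By the Peter--Weyl theorem, there is a continuous homomorphism $\pi:B\to U(n)$ with $\pi(b)\ne1$. Let $L$ be the connected component of $\pi(B)$. Then $\pi\circ\beta$ restricts to a virtual homomorphism to $L$ with dense image. There is a finite covering
$$p:(\RRR/\ZZ)^k\times S_1\times\dots\times S_l\to L$$
with $S_i\in\cS$. Let $\widetilde\rho=(\chi_1,\dots,\chi_k,\rho_1,\dots,\rho_l)$ be the lift given by Lemma~\ref{Lem-Lift}. Since $p\circ\widetilde\rho^{\,0}=\pi|_{B_0}$, one of the elements $\chi_i^0(b)$, $\rho_j^0(b)$ is non trivial. Each $\chi_i^0$ factors through $\varphi_A$. Each $\rho_j$ has dense image, so $\rho_j^0$ is the composition of some $\varphi_x$ with an automorphism. Hence $\Phi(b)\neq1$.

\step{Second} We claim that $\Phi$ is surjective. We first show, by induction on $l$, that $B_0\to S_{x_1}\times\dots\times S_{x_l}$ is onto for distinct $x_1,\dots,x_l\in X$.

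Let $N$ be the kernel of the surjection $B_0\to S_{x_1}\times\dots\times S_{x_{l-1}}$. It suffices to see that the closed normal subgroup $\varphi_{x_l}(N)$ is the whole of $S_{x_l}$. Otherwise it is central, and $\Ad\circ\varphi_{x_l}$ factors through a surjection
$$S_{x_1}\times\dots\times S_{x_{l-1}}\to\Inn(S_{x_l}).$$
This surjection is trivial on all factors but one, say $S_{x_i}$. By simple connectedness, it is given on this factor by $\Ad\circ a$ for an isomorphism $a:S_{x_i}\to S_{x_l}$. Then $\varphi_{x_l}$ and $a\circ\varphi_{x_i}$ coincide modulo $Z(S_{x_l})$, and they are equal because $B_0$ is connected. Lemma~\ref{Lem-Germ} gives $x_l=x_i$, a contradiction.

By compactness, $B_0\to K$ is onto. The closed commutator subgroup of $B_0$ therefore maps onto $K$, and it lies in the kernel of $\varphi_A$. So $\Phi(B_0)$ contains $\{1\}\times K$. As $\varphi_A$ is onto, the claim follows, and (i) is proved.

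\vskip.2cm
From now on, we identify $B_0$ with $A\times K$. The subgroup $A$ is the connected component of the center of $B_0$, and $K$ is its closed commutator subgroup. So both are normal in $B$. By construction, conjugation by $\beta(\Ga)$ induces the given actions of $\Ga$ on $A$ and on $X$, and $\beta(\ga)$ acts on $S_x$ as $\rho_x(\ga)$ for $\ga\in\Ga_x$.

\step{Third} We claim that $B=A\rtimes E$ for a closed subgroup $E$ with $E_0=K$ and $E/K=P$. Let $u$ be the cocycle from Lemma~\ref{Lem-V}, and choose a $\QQ$-linear section $\lambda:\RRR/\QQ\to\RRR$. The formula
$$a(\ga)(v\otimes t)=u(\ga)(v)\,\lambda(t)\bmod\ZZ\qquad(v\in V,\ t\in\RRR/\QQ)$$
defines a $1$-cocycle $a:\Ga\to A$. The homomorphism $\ga\mapsto(a(\ga),\alpha(\ga))$ from $\Ga$ to the compact group $A\rtimes P$ extends to a continuous homomorphism
$$\theta:B\to A\rtimes P,$$
which is compatible with the projections to $P$.

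For $y\in Y$, evaluation at $y$ is a character of the open subgroup $A\rtimes P_y$, where $P_y$ is the stabilizer of $y$. Its pull-back to $\Ga$ is $\ga\mapsto a(\ga)(y)$, which represents $y$ by the choice of $u$. Hence $\theta|_{B_0}=\varphi_A$. So $\theta$ is surjective with kernel $K$, and $E=\theta^{-1}(P)$ has the required properties.

\step{Fourth} We prove (ii) and (iii). Apply Proposition~\ref{Prop-Ext} to $E$. Taking for $j$ the composition $\Ga_x\to B\to B/A\cong E$, we see that the type of $\rho_x$ is the pull-back of $(\psi_x,c_x)$. The class $c_x$ is unique by the injectivity of \eqref{Inflation}. Since $E$ acts on $A$ through $P$, Item (ii) follows from the third step and Proposition~\ref{Prop-Ext}(i).

Assume that \eqref{Seq} splits. Composing a splitting with $B\to E$, we get a continuous homomorphism $j:P\to E$ lifting the identity of $P$. The image of the profinite group $P_x$ in the Lie group $\Aut(S_x)$ under $\kappa_x\circ j$ is finite. By Proposition~\ref{Prop-Ext}(ii), $\tau_x=\kappa_x\circ j\circ\alpha|_{\Ga_x}$ has the same type as $\rho_x$.

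Conversely, let $(\tau_x)_{x\in R}$ be given as in (iii), and set
$$E'=\Big(\prod_{x\in R}\Coind_{P_x}^P(S_x,\tau_x)\Big)\rtimes P.$$
The orbits of simple factors of $E'_0$ are represented by the factors consisting of the functions supported on $P_x$, for $x\in R$. The stabilizer in $P$ of such a factor is $P_x$, acting by $\tau_x$. Let $(\psi'_x,c'_x)$ be the data attached to $E'$ by Proposition~\ref{Prop-Ext}. Their pull-back to $\Ga_x$ is the type of $\tau_x$, hence that of $\rho_x$. By density and by the injectivity of \eqref{Inflation}, we get $(\psi_x',c_x')=(\psi_x,c_x)$. So $E\cong E'$ as extensions of $P$, and (iii) follows.

\step{Fifth} We prove (iv). By Lemma~\ref{Lem-V}(i), $V^\Ga=H^1(\Ga,\QQ)$. So $vb_1(\Ga)=b_1(\Ga)$ if and only if $\Ga$ acts trivially on $V$, or equivalently on $A$.

If $B_0$ is a direct factor of $B$, with projection $r:B\to B_0$, then $\Ga$ acts trivially on $A$. Moreover, $\varphi_x\circ r\circ\beta$ is a representative of $x$ defined on $\Ga$, by Lemma~\ref{Lem-Germ}. Conversely, assume that the two conditions hold. Then the cocycle $a$ is a homomorphism. Together with representatives defined on $\Ga$ of all $x\in X$, it gives a homomorphism $\Ga\to A\times K$. The extension $r:B\to A\times K$ of this homomorphism restricts to an isomorphism on $B_0$. Hence $B=B_0\times\ker r$. \qed

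\begin{proof}[Proof of Corollary~\ref{Cor-Solv}]
A dense subgroup of a group $S\in\cS$ is not virtually solvable. By the Tits alternative \cite{Tits-Free}, it contains a non abelian free group, and free subgroups lift along epimorphisms. So (i) follows from Theorem~\ref{Theo-Main}(ii). Item (ii) follows from Theorem~\ref{Theo-Main}(i) and (iv), since $A(\Ga)=A(\Ga^{\rm Ab})$ when $vb_1(\Ga)=b_1(\Ga)$.
\end{proof}

\section{Proof of Theorem~\ref{Theo-Free}}\label{S:Free}
Let $\Ga$ be as in Theorem~\ref{Theo-Free}, and let $\La$ be a subgroup of finite index. Then $\La$ is free of rank $n\geq2$, or is a surface group of genus $g\geq2$. Let $e(\La)>0$ be the negative of its Euler characteristic, that is, $n-1$ or $2g-2$.

For a compact Lie group $L$ with Lie algebra $\mathfrak l$, let $\Hom^*(\La,L)$ be the open subset of $\Hom(\La,L)$ consisting of the homomorphisms whose image fixes no non zero vector in $\mathfrak l$. If it is not empty, it is a manifold, and
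\begin{equation}\label{Dim}
\dim\Hom^*(\La,L)=(1+e(\La))\dim L.
\end{equation}
This is obvious for free groups. For surface groups, the cokernel of the differential of the relator map $L^{2g}\to L$ at $\tau$ is $H^2(\La,\mathfrak l)$. This space is dual to $H^0(\La,\mathfrak l^*)$, so it vanishes for $\tau\in\Hom^*(\La,L)$ (see \cite{Goldman}).

\subsection{Homomorphisms with finite image and prescribed type}
The next proof combines Got\^o's method for writing elements as commutators \cite{Goto} with Springer's twisted Coxeter elements \cite{Springer}.

\begin{proposition}\label{Prop-Finite}
Let $S\in\cS$, $\psi\in\Hom(\La,\Out(S))$ and $o\in H^2(\La,Z(S))$. There exists $\tau\in\Hom^*(\La,\Aut(S))$ with finite image and of type $(\psi,o)$.
\end{proposition}
\begin{proof}
Let $T$ be the maximal torus of the pinning and $\mathfrak t$ its Lie algebra, which we identify with the real span of the roots. Let $\mathcal W$ be the extended Weyl group attached to the pinning (see \cite{Tits-Norm}). It is a finite subgroup of $N_S(T)$ which maps onto the Weyl group and is normalized by $\Out(S)$. Hence $\mathcal W$, $\Out(S)$ and any finite set of torsion elements of $T$ generate a finite subgroup of $S\rtimes\Out(S)$.

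Recall that $\Out(S)$ embeds in $\Sym(3)$. Fix a torsion element $t_0\in T$, invariant under $\Out(S)$, such that $t_0^6$ is regular. The exponential of a suitable small multiple of the sum of the positive coroots will do. The space of fixed vectors of $\Ad(t_0)$, and of $\Ad(t_0^6)$, is $\mathfrak t$.

\step{First} We claim that, for $\sigma\in\Out(S)$, the coset $\mathcal W\sigma$ contains an element $n_\sigma$ with no non zero fixed vector in $\mathfrak t$. Let $\alpha_1,\dots,\alpha_k$ be representatives for the $\sigma$-orbits of simple roots, and let $w=s_1\cdots s_k$ be the product of the corresponding reflections. Assume that $w\sigma v=v$. Then $\sigma v-v=w^{-1}v-v$ is a linear combination of $\alpha_1,\dots,\alpha_k$. On the other hand, the coefficients of $\sigma v-v$ add up to zero along every $\sigma$-orbit. So $\sigma v=v$ and $wv=v$. As the $\alpha_i$ are linearly independent, $wv=v$ forces $v$ to be orthogonal to all of them. By $\sigma$-invariance, $v$ is orthogonal to every simple root, and $v=0$. We take for $n_\sigma$ a lift of $w\sigma$.

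\step{Second} Assume that $\La$ is free, with basis $b_1,\dots,b_n$; then $o=0$. Send $b_1$ to $n_{\psi(b_1)}$, $b_2$ to $t_0\psi(b_2)$, and $b_i$ to $\psi(b_i)$ for $i\geq3$. The resulting homomorphism $\tau$ to $\Aut(S)$ has finite image. Since $\tau(b_2)^6=\Ad(t_0^6)$, every fixed vector of $\tau$ lies in $\mathfrak t$, and it vanishes by the first step.

\step{Third} Assume that $\La$ is a surface group. We claim that it has a presentation
$$\La=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]=1\rangle$$
with $\psi(a_i)=1$ for all $i$. The class ${\rm sign}\circ\psi\in H^1(\La,\ZZ/2\ZZ)$ is zero or is dual to a non separating simple closed curve. So we can choose standard generators such that $\psi(a_i)$ and $\psi(b_i)$ are even permutations for $i<g$. They commute for $i<g$, and then also for $i=g$, by the relation. Two commuting elements of $\Sym(3)$ generate a cyclic group. The substitutions $(a,b)\mapsto(ab^{\pm1},b)$ and $(a,b)\mapsto(a,ba^{\pm1})$ preserve $[a,b]=aba^{-1}b^{-1}$. The Euclidean algorithm now proves the claim.

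\step{Fourth} The complex of this presentation is aspherical and has one $2$-cell. So $H^2(\La,Z(S))$ is a quotient of $Z(S)$, and the obstruction class of a homomorphism to $\Aut(S)$ is, up to sign, the image of $\prod_i[\tilde a_i,\tilde b_i]\in Z(S)$. Here $\tilde a_i,\tilde b_i$ are lifts to $S\rtimes\Out(S)$ of the images of the generators. It therefore suffices to realize an arbitrary $z\in Z(S)$ as such a product. Set
$$\tilde b_1=n_{\psi(b_1)},\qquad\tilde b_2=n_{\psi(b_2)},\qquad\tilde a_2=t_0,$$
and $\tilde a_i=1$, $\tilde b_i=\psi(b_i)$ for $i\geq3$. By the first step, $t\mapsto[t,\tilde b_1]$ is a surjective endomorphism of $T$ with finite kernel. So there is a torsion element $\tilde a_1\in T$ with
$$[\tilde a_1,\tilde b_1]=z\,[t_0,\tilde b_2]^{-1}.$$
Then $\prod_i[\tilde a_i,\tilde b_i]=z$, and we obtain a homomorphism $\tau:\La\to\Aut(S)$ with finite image and with outer part $\psi$. The elements $\tau(a_2)$ and $\tau(b_1)$ have no common non zero fixed vector.
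\end{proof}

\subsection{Counting the simple factors}
\begin{proposition}\label{Prop-Count}
Let $\La$, $S$, $\psi$ and $o$ be as in Proposition~\ref{Prop-Finite}. There are $\cc$ elements $x\in X(\Ga)$ such that $S_x=S$, $\Ga_x=\La$, and $\rho_x$ has type $(\psi,o)$ for a suitable representative of $x$.
\end{proposition}
\begin{proof}
Set $G=\Aut(S)$ and $e=e(\La)$. The type is a locally constant function on $\Hom(\La,G)$: this is clear for the outer part, and for the obstruction class it follows from the fourth step above. So the set $M$ of elements of type $(\psi,o)$ in $\Hom^*(\La,G)$ is a manifold of dimension $(1+e)\dim G$. It is not empty, by Proposition~\ref{Prop-Finite}. We discard two subsets of $M$ of measure zero.

Assume that $\tau\in M$ is not full. Then $L=\overline{\tau(\La)}$ has smaller dimension than $G$, and $\tau$ belongs to the open subset $M_L=\Hom^*(\La,L)\cap\Hom^*(\La,G)$ of $\Hom^*(\La,L)$. The set of $G$-conjugates of elements of $M_L$ is a smooth image of the manifold $G\times_LM_L$. By \eqref{Dim}, this manifold has dimension
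$$\dim G+e\dim L<\dim M.$$
A compact Lie group has only countably many conjugacy classes of closed subgroups (see \cite[\S1.7]{Palais}). Hence almost every $\tau\in M$ is full.

Assume that $\tau\in M$ extends to a subgroup $\La'$ with $\La\subsetneq\La'\subset\Ga$. The extension belongs to $\Hom^*(\La',G)$. This manifold has smaller dimension than $M$, because $e(\La')=e/[\La':\La]$. There are only finitely many such $\La'$. Hence almost every $\tau\in M$ has no such extension.

So there is a compact set $C\subset M$ of positive measure consisting of full homomorphisms which extend to no larger subgroup of $\Ga$. Every $G$-orbit meets $M$ in a set of measure zero, as $\dim G<\dim M$. The image of $C$ in the compact metrizable space $\Hom(\La,G)/G$ is thus an uncountable compact set, and so it has cardinality $\cc$. By Lemma~\ref{Lem-Full}, every $\tau\in C$ is the restriction of some $\rho_x$. Since $\tau$ does not extend, $\Ga_x=\La$. Non conjugate $\tau$'s give distinct $x$'s. Finally, $X(\Ga)$ has cardinality at most $\cc$ for every finitely generated group.
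\end{proof}

\subsection{Proof of Theorem~\ref{Theo-Free}}
We first determine $A(\Ga)$. Let $W$ be an irreducible discrete $\QQ[P]$-module. Computing the Euler characteristic, we get
$$\dim H^1(\Ga,W^*)\geq e(\Ga)\dim W>0.$$
By Lemma~\ref{Lem-V}(i), $W$ occurs in $V(\Ga)$. So the direct sum of $\cc$ copies of $V(\Ga)$ is a semisimple module in which every $W$ has multiplicity $\cc$. The same is true of the direct sum of $\cc$ copies of $\bigoplus_H\QQ[P/H]$. These two modules are therefore isomorphic, and by duality
$$A(\Ga)\cong\prod_H\Coind_H^P(\Sigma,1)^\cc.$$

Next, let $\cT$ be the set of triples $(H,S,\tau)$ in the statement of the theorem; for a free group, we may take either of the two sets described there. It has cardinality at most $\cc$. Say that a $\Ga$-orbit in $X(\Ga)$ \emph{matches} $(H,S,\tau)$ if it contains an element $x$ such that $P_x=H$, $S_x=S$ and, for a suitable representative, $\rho_x$ has the same type as $\tau\circ\alpha|_{\Ga_x}$. Every orbit matches some triple: this follows from Proposition~\ref{Prop-Finite}, and for free groups one can take $\tau=\psi_x$. Every triple is matched by $\cc$ orbits, by Proposition~\ref{Prop-Count} and the finiteness of the orbits.

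By a transfinite induction of length $\cc$, we assign to the elements of $\cT\times\cc$ pairwise distinct orbits, each matching the corresponding triple. To each remaining orbit we assign any triple that it matches. Every triple is then used exactly $\cc$ times. Theorem~\ref{Theo-Main}(iii), applied with these choices, gives the result. \qed

\begin{proof}[Proof of Corollary~\ref{Cor-Large}]
The first assertion follows from Theorem~\ref{Theo-Main}(i), as $X(\Ga)$ has cardinality at most $\cc$. Let $\Delta\to F_2$ be an epimorphism, with $\Delta$ of finite index in $\Ga$. Composition with it gives injective maps $V(F_2)\to V(\Ga)$ and $X(F_2)\to X(\Ga)$. So $V(\Ga)\neq0$ and, by Proposition~\ref{Prop-Count}, each $S\in\cS$ occurs $\cc$ times among the $S_x$.
\end{proof}

\section{Proof of Theorem~\ref{Theo-Arith}}\label{S:Arith}
We use the following consequence of superrigidity (\cite[Theorem 3]{Bekka1}, \cite[Proposition 2.3]{LL}): for $i>s$ and an arithmetic subgroup $\Ga_i$ of $\GG_i(\QQ)$, the natural maps induce an isomorphism
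\begin{equation}\label{Rigid}
\Bohr(\Ga_i)\cong K_i\times\Prof(\Ga_i),
\end{equation}
where $K_i$ is the product of the compact simple factors of $\GG_i(\RRR)$. We also use that arithmetic groups are finitely generated, and that isogenies map arithmetic subgroups to arithmetic subgroups (see \cite[\S6]{BHC}).

\step{First} We choose $\Ga'$. There is an isogeny from
$$\UU\rtimes(\TT\times\GG_1\times\dots\times\GG_r\times\GG_{\rm c})$$
onto the identity component of $\GG$, where $\GG_{\rm c}(\RRR)$ is compact. It is injective on torsion-free subgroups of rational points, and $\GG_{\rm c}(\ZZ)$ is finite. So $\Ga$ has a subgroup of finite index of the form
$$\Ga'\cong N\rtimes\La,\qquad\La=\Ga_\TT\times\Ga_1\times\dots\times\Ga_r,$$
where $N$, $\Ga_\TT$ and $\Ga_i$ are torsion-free arithmetic subgroups of $\UU(\QQ)$, $\TT(\QQ)$ and $\GG_i(\QQ)$.

The homomorphisms from a subgroup of finite index of $N$ to $\QQ$ are the maps $\ell\circ\log$, where $\ell$ is a linear form on $\mathfrak u/[\mathfrak u,\mathfrak u]$ (see \cite[Chapter II]{Raghunathan}). The forms with finite $\La$-orbit make up a space $F$ of dimension $d_1$. Shrinking $\La$, we may assume that it acts trivially on $F$. Let $N_1\subset N$ be the common kernel of the maps $\ell\circ\log$ for $\ell\in F$. Then $N_1$ is normal in $\Ga'$, and $\La$ acts trivially on $N/N_1\cong\ZZ^{d_1}$. We obtain an epimorphism
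$$q:\Ga'\to\Ga''=\ZZ^d\times\Ga_1\times\dots\times\Ga_r$$
with kernel $N_1$.

\step{Second} We claim that the injective maps $V(\Ga'')\to V(\Ga')$ and $X(\Ga'')\to X(\Ga')$ induced by $q$ are bijective. Let $\Delta$ be of finite index in $\Ga'$.

The restriction to $\Delta\cap N$ of a homomorphism $f:\Delta\to\QQ$ is invariant under $\Delta\cap\La$. So it is given by a form in $F$, and $f$ vanishes on $\Delta\cap N_1$.

Let $\rho:\Delta\to S$ have dense image. The closure of $\rho(\Delta\cap N_1)$ is a nilpotent normal subgroup of $S$, and hence is contained in $Z(S)$. By Malcev's theorem, there is a subgroup $\Delta_1$ of finite index in $\Delta$ with $\rho(\Delta_1)\cap Z(S)=\{1\}$. Then $\rho|_{\Delta_1}$ factors through $q$. This proves the claim.

\step{Third} The isomorphism $\Phi$ of Section~\ref{S:Main} is compatible with $q$. So, by the second step, $q$ induces an isomorphism $\Bohr(\Ga')_0\to\Bohr(\Ga'')_0$. It follows that the natural map
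$$\Bohr(\Ga')\to\Bohr(\Ga'')\times_{\Prof(\Ga'')}\Prof(\Ga')$$
is an isomorphism, being a morphism of extensions of $\Prof(\Ga')$ which is bijective on the kernels. The functors $\Bohr$ and $\Prof$ commute with finite direct products, and $\Bohr(\ZZ^d)\cong\Bohr(\ZZ^d)_0\times\Prof(\ZZ^d)$. Together with \eqref{Rigid}, this gives the first formula of the theorem. The second one follows, since $\Bohr(\Ga)_0=\Bohr(\Ga')_0$. \qed

\begin{proof}[Proof of Corollary~\ref{Cor-Arith}]
Item (i) is immediate. In (ii), every $\Ga_i$ with $i\le s$ is isomorphic to a torsion-free lattice in $PSL_2(\RRR)$. So Theorem~\ref{Theo-Free} applies to it, and splittings for the $\Ga_i$'s give a splitting of the fibre product.

In (iii), the corresponding group $\Ga_i$ is large. This is classical for $m=2$. It is due to Lubotzky \cite{Lubotzky} for the lattices defined by quadratic forms, and to Agol \cite{Agol} for cocompact lattices when $m=3$. The lattices defined by quadratic forms include all non cocompact arithmetic lattices, and all arithmetic lattices when $m$ is even (see \cite[\S6.4]{Witte}). Since $\Ga'$ maps onto $\Ga_i$, the group $\Ga$ is large, and Corollary~\ref{Cor-Large} applies.
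\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-Kahler}]
One implication is Corollary~\ref{Cor-Large}. Assume that $\Bohr(\Ga)_0\cong\Omega$. By Theorem~\ref{Theo-Main}(i), there are uncountably many $x\in X(\Ga)$ with $S_x=SU(2)$. So some torsion-free subgroup $\Delta$ of finite index has uncountably many pairwise non conjugate homomorphisms to $SU(2)$ with dense image. These are Zariski dense in $SL_2(\CCC)$ and pairwise non conjugate there. The character variety of $\Delta$ has finitely many isolated points, so one of them is not rigid.

Now $\Delta$ is the fundamental group of a smooth projective variety. By a theorem of Corlette and Simpson \cite[Theorem 1]{CS}, a non rigid Zariski dense representation of such a group in $SL_2(\CCC)$ factors, after projection to $PSL_2(\CCC)$, through the fundamental group $\Pi$ of an orbicurve. The image of $\Delta$ in $\Pi$ is finitely generated and not virtually solvable. It is therefore virtually a non abelian free group or a surface group of genus $\geq2$. Hence $\Delta$ is large.
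\end{proof}

\section{A few examples}\label{S:Examples}
\begin{enumerate}
\item For the Baumslag--Solitar group $\Ga=\ZZ[1/n]\rtimes\ZZ$ with $n\geq2$, we have $vb_1(\Ga)=b_1(\Ga)=1$. So $\Bohr(\Ga)\cong\Sigma^\cc\times\Prof(\Ga)$, by Corollary~\ref{Cor-Solv}. For the fundamental group of the Klein bottle, $V(\Ga)$ is the sum of the trivial module and the orientation module. Hence $\Bohr(\Ga)\cong(\Sigma^\cc\times\Sigma^\cc)\rtimes\Prof(\Ga)$, where $\Prof(\Ga)$ acts trivially on the first factor and through the orientation character on the second one. This is not a direct product.

Finite generation is needed in Theorem~\ref{Theo-Main}: for $\Ga=\QQ/\ZZ$, the invariants $V(\Ga)$, $X(\Ga)$ and $\Prof(\Ga)$ are trivial, but $\Bohr(\Ga)$ is not.

\item For $n\geq4$, let $q=x_1^2+\dots+x_{n-1}^2-\sqrt2\,x_n^2-\sqrt2\,x_{n+1}^2$ and $\Ga=SO(q,\ZZ[\sqrt2])$. By Theorem~\ref{Theo-Arith},
$$\Bohr(\Ga)_0\cong{\rm Spin}(n+1).$$
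The unique element $x$ of $X(\Ga)$ comes from the Galois conjugate embedding $\iota:\Ga\to SO(n+1)$. A representative of $x$ defined on $\Ga$ would lift $\iota$ modulo the center. But the elements ${\rm diag}(-1,-1,1,1,\dots,1)$ and ${\rm diag}(1,-1,-1,1,\dots,1)$ of $\Ga$ commute, whereas their lifts to ${\rm Spin}(n+1)$ do not. So $\Bohr(\Ga)_0$ is not a direct factor of $\Bohr(\Ga)$. This corrects the formula $SO(n+1)\times\Prof(\Ga)$ given for this group in Section 6 of the first arXiv version of \cite{Bekka1}; the theorem used there requires a simply connected group.

\item \emph{Arithmetic groups for which \eqref{Seq} does not split.} Let $D$ be the quaternion algebra over $k=\QQ(\cos2\pi/7)$ which is ramified at two real places and nowhere else, and let $\mathcal O$ be a maximal order. The group $\Theta=\mathcal O^1/\{\pm1\}$ is the $(2,3,7)$ triangle group (see \cite{Takeuchi}). For a totally real number field $k'\supset k$ with ring of integers $\mathcal O_{k'}$, set
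$$\Ga=(\mathcal O\otimes_{\mathcal O_k}\mathcal O_{k'})^1/\{\pm1\}.$$
This is an irreducible arithmetic lattice in $PSL_2(\RRR)^{[k':k]}$ which contains $\Theta$.

A ramified real place gives an injective homomorphism $\Ga\to SO(3)=\Aut(SU(2))$. Its image is dense, since $\Theta$ is not virtually solvable. By Lemma~\ref{Lem-Full}, it is of the form $\rho_x$. The lifts to $SU(2)$ of a half-turn have order $4$, so $o_x$ has a non zero restriction to $\Theta$.

On the other hand, every homomorphism $\tau:\Theta\to SO(3)$ with finite image is trivial. Indeed, $\Theta$ is perfect, so $\tau(\Theta)$ is trivial or is the icosahedral group. In both cases $\tau$ kills the generator of order $7$, whose normal closure is $\Theta$. By Theorem~\ref{Theo-Main}(iii), the sequence \eqref{Seq} does not split. Thus, for groups which are not simply connected, \eqref{Rigid} cannot even be replaced by a semi-direct product.

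\item \emph{A finitely presented linear group such that \eqref{Seq} splits for no subgroup of finite index.} Let $\mathcal L$ be the graph whose vertices are the $13$ lines in $\RRR^3$ spanned by vectors with coordinates in $\{0,\pm1\}$, two lines being adjacent when they are orthogonal. This configuration is taken from Yu and Oh \cite{YO}. Let $\Ga$ be the right-angled Artin group with generators $g_v$, $v\in\mathcal L$, and relations $[g_u,g_v]=1$ for adjacent $u,v$.

The graph $\mathcal L$ is not $3$-colorable. Indeed, assume that it is, and give the color $i$ to the axis $e_i$. For $(j,k)=(1,2),(2,3),(3,1)$, there is a sign $s_{jk}$ such that $e_j-s_{jk}e_k$ has color $j$ and $e_j+s_{jk}e_k$ has color $k$. One of the triples $(s_{jk})$ and $(-s_{jk})$ has product $1$, and so is of the form $(\varepsilon_j\varepsilon_k)$ with $\varepsilon_i=\pm1$. The line spanned by $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ is orthogonal to the three vectors $e_j-\varepsilon_j\varepsilon_ke_k$. It thus has neighbors of all three colors, which is absurd.

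By contrast, for a finite subgroup of $SO(3)$, the orthogonality graph of the axes of its half-turns is $3$-colorable. For a cyclic or dihedral group, it is contained in a cone over a disjoint union of edges. For the tetrahedral and icosahedral groups, it is a disjoint union of triangles. For the octahedral group, it is a triangle with a further triangle attached at each vertex.

Let $r_v$ be the half-turn about $v$. The $r_v$'s generate a dense subgroup of $SO(3)$, because this subgroup strictly contains the octahedral group, which is a maximal closed subgroup.

Let $\Delta$ be of finite index in $\Ga$, and choose $N\geq1$ with $g_v^N\in\Delta$ for all $v$. We use a version of the canonical retraction of Haglund and Wise \cite{HW}. Let $g_v$ act on $(\ZZ/N\ZZ)^{\mathcal L}\times SO(3)$ by adding $1$ to the coordinate $y_v$ and, in case $y_v=-1$, multiplying the last component on the left by $r_v$. Adjacent generators act by commuting maps, so this is an action of $\Ga$. The stabilizer $\La$ in $\Delta$ of $0\in(\ZZ/N\ZZ)^{\mathcal L}$ has finite index. Its action on the fibre over $0$ is given by a homomorphism $\rho:\La\to SO(3)$ with $\rho(g_v^N)=r_v$. By Lemma~\ref{Lem-Full}, $\rho$ is the restriction of $\rho_x$ for some $x\in X(\Delta)$.

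Assume that \eqref{Seq} splits for $\Delta$. By Theorem~\ref{Theo-Main}(iii), there is $\tau:\La\to SO(3)$ with finite image and with the same obstruction class as $\rho$. For two commuting elements of $\La$, the commutator of lifts to $SU(2)$ of their images depends only on this class. For $\rho$ and the elements $g_u^N,g_v^N$ with $u,v$ adjacent, this commutator is $-1$. So the lifts of $\tau(g_u^N)$ and $\tau(g_v^N)$ anticommute, which means that these two rotations are half-turns about orthogonal axes. Pulling back a $3$-coloring of the axes of the half-turns of $\tau(\La)$, we get a $3$-coloring of $\mathcal L$. This is a contradiction.
\end{enumerate}

\begin{thebibliography}{BLMM02}

\bibitem[Ago13]{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[BLMM02]{BLMM} H. Bass, A. Lubotzky, A. R. Magid and S. Mozes, \emph{The proalgebraic completion of rigid groups}, Geom. Dedicata \textbf{95} (2002), 19--58.

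\bibitem[Bek23a]{Bekka1} B. Bekka, \emph{The Bohr compactification of an arithmetic group}, arXiv:2304.09045.

\bibitem[Bek23b]{Bekka2} B. Bekka, \emph{On Bohr compactifications and profinite completions of group extensions}, arXiv:2305.04803.

\bibitem[BHC62]{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[CS08]{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem[Gol84]{Goldman} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Got49]{Goto} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.

\bibitem[HW08]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

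\bibitem[HM06]{HM} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, 2nd ed., de Gruyter, Berlin, 2006.

\bibitem[LL08]{LL} M. Larsen and A. Lubotzky, \emph{Representation growth of linear groups}, J. Eur. Math. Soc. \textbf{10} (2008), 351--390.

\bibitem[Lub96]{Lubotzky} A. Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups \textbf{1} (1996), 71--82.

\bibitem[Mor15]{Witte} D. Witte Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem[Pal60]{Palais} R. S. Palais, \emph{The classification of $G$-spaces}, Mem. Amer. Math. Soc. \textbf{36} (1960).

\bibitem[Rag72]{Raghunathan} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, New York--Heidelberg, 1972.

\bibitem[RZ00]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, Springer, Berlin, 2000.

\bibitem[Ser97]{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, Berlin, 1997.

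\bibitem[Sie56]{Siebenthal} J. de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. \textbf{31} (1956), 41--89.

\bibitem[Spr74]{Springer} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Tak77]{Takeuchi} K. Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 201--212.

\bibitem[Tit66]{Tits-Norm} J. Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra \textbf{4} (1966), 96--116.

\bibitem[Tit72]{Tits-Free} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Weh73]{Wehrfritz} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, New York--Heidelberg, 1973.

\bibitem[YO12]{YO} S. Yu and C. H. Oh, \emph{State-independent proof of Kochen--Specker theorem with 13 rays}, Phys. Rev. Lett. \textbf{108} (2012), 030402.

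\end{thebibliography}
\end{document}
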